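\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\pl}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\calV}{\mathcal V}
\newcommand{\calL}{\mathcal L}
\newcommand{\calW}{\mathcal W}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf A DISTORTION THEOREM FOR NEUMANN EIGENFUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a second Neumann eigenfunction of a smooth simply connected
planar domain, with eigenvalue $\mu$, and let $r$ be the conformal
radius. We show that $|\nabla u|\ge \mu r|u|/8$ and
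$|\nabla^2u|\le C|\nabla u|/r$, where $C$ is an absolute constant. At
points where $\mu r^2$ is small, $1/8$ can be replaced by $1/4-o(1)$,
uniformly in the domain, and $1/4$ is best possible. This gives a form
of the planar hot spots theorem with constants that do not depend on
the domain.
\end{abstract}

AMS Subject classification. Primary: 35J05, Secondary: 35P05, 35B38, 30C80.

\bigskip
Keywords: Neumann eigenfunctions, hot spots, gradient estimates, Schwarz lemma

\section{Introduction}\label{intro}

We will bound the gradient of a second Neumann eigenfunction from
below, and its Hessian from above in terms of its gradient, with
constants that are the same for all smooth simply connected planar
domains. The eigenvalue need not be simple. The second bound is the
analogue for eigenfunctions of the inequality
$|f''/f'|\le C/(1-|\zeta|)$ for univalent functions in the disc, which
underlies Koebe's distortion theorem. Our main tool is a differential
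identity for the Jacobian of two solutions of the Helmholtz equation.

The problem comes from Rauch's ``hot spots'' conjecture, according to
which the extrema of the second eigenfunction lie on the boundary. It
is false for planar domains with holes \cite{BW,Bu}, for starlike
domains in $\R^3$ \cite{AB26} and for convex domains of high dimension
\cite{dD}. In the plane it was proved for special classes of domains by
couplings \cite{BB,AB04}, by deformation and nodal arguments
\cite{JN,Mi,JM,CGY} and by a variational method \cite{Ro}. Atar and
Burdzy \cite{AB08} used mirror couplings to prove simplicity of the
eigenvalue, and to confine the direction of the gradient, in a class of
convex domains with no symmetry. In September 2026, OpenAI \cite{OAI}
proved that a second eigenfunction of a smooth simply connected planar
domain has no interior critical point. For less regular domains see
\cite{Ba2,Li}, and for a related result on convex domains see
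\cite{DJY}.

The theorem of \cite{OAI} does not say how far the gradient is from
zero. Ba\~nuelos \cite{Ba1} extracted a quantitative estimate from its
proof and noted that a fully uniform gradient estimate remained
unresolved there. We prove such an estimate and identify the sharp
constant at small scales. The absence of critical points also follows
from our argument, but that statement belongs to \cite{OAI}. We use
neither it nor the kernel inequality on which its proof rests.

The method is as follows. We pair the eigenfunction $u$ with another
Neumann solution $\xi$ of the same equation. If the eigenvalue is
simple, $\xi$ has a logarithmic pole at a boundary zero of $u$. Let $J$
be the Jacobian of $(u,\xi)$ and let $\eta$ be the stream function of
the field $u\nabla\xi-\xi\nabla u$. It turns out that $J-\mu\eta/2$ is
a supersolution of a linear elliptic equation. A third Neumann solution
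supplies a positive solution of that equation, and we obtain
$J>\mu\eta/2>0$. The method of Ahlfors \cite{Ah} then converts this
into a bound in terms of the conformal radius. Two further ideas are
borrowed. Excluding double zeros by counting nodal domains is a
classical argument, applied to hot spots by Miyamoto \cite{Mi}. The use
of unimodal boundary values in Lemma \ref{lemdoub} follows Alessandrini
\cite{Al}. We do not know of an earlier appearance of the identity in
Lemma \ref{lemid}.

Section \ref{secmain} fixes the notation and states the results.
Section \ref{secjac} contains the construction of $\xi$ and the
inequality for the Jacobian. The main theorem is proved in Section
\ref{secgrad}. Section \ref{secex} gives examples, one of which shows
that the constant $1/4$ cannot be improved.

\section{Assumptions and the main result}\label{secmain}

Throughout, $D\subset\R^2$ is a bounded simply connected domain with
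$C^\infty$ boundary, and $n$ is the unit inward normal. We write $\mu$
for the smallest positive Neumann eigenvalue of $-\Delta$, $E$ for its
eigenspace, and $u$ for an arbitrary nonzero element of $E$. Let $d(x)$
be the distance from $x$ to $\pl D$. The conformal radius is
$r(x)=|\Phi'(0)|$, where $\Phi$ maps the unit disc $\D$ conformally
onto $D$ with $\Phi(0)=x$. Subscripts $1$ and $2$ on a function denote
partial derivatives.

We will use three groups of classical facts. First (see \cite{Pom}),
\begin{equation}\label{conf}
d\le r\le4d,\qquad |\nabla r|\le4,\qquad \Delta\log r=-4/r^2,
\end{equation}
and $r/d\to2$ at $\pl D$. Second, if $\lambda_1$ is the first Dirichlet
eigenvalue of $D$, then
\begin{equation}\label{eig}
\mu<\lambda_1,\qquad \mu r^2<4.
\end{equation}
The first inequality is due to P\'olya \cite{Po}. The second follows
from Szeg\H o's bound $\mu|D|<3.4\,\pi$ \cite{Sz} and from
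$|D|\ge\pi r^2$.

Third, say that $f$ has a {\it double zero} at $x$ if $f(x)=0$ and
$\nabla f(x)=0$. By a theorem of Hartman and Wintner \cite{HW}, near a
double zero a nontrivial solution of $\Delta f+b\cdot\nabla f+cf=0$,
with $b$ and $c$ bounded, is asymptotic, together with its gradient, to
a homogeneous harmonic polynomial of some degree $m\ge2$. So there are
$2m$ sectors of alternating sign around the point. At a boundary double
zero of a Neumann solution of $\Delta f+\mu f=0$, conformal flattening
and even reflection give $m+1\ge3$ such sectors inside $D$.

Our main result is the following.

\begin{theorem}\label{thmain}
(i) For every $x\in D$ we have $\nabla u(x)\ne0$ and
\begin{equation}\label{main1}
|\nabla u(x)|\ge\tfrac18\,\mu\,r(x)\,|u(x)|.
\end{equation}
(ii) There is an absolute constant $C$ such that for every $x\in D$,
\begin{equation}\label{main2}
|\nabla^2u(x)|\le C\,\frac{|\nabla u(x)|}{d(x)}.
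\end{equation}
(iii) For every $\eps>0$ there is $\delta>0$, depending only on $\eps$,
such that
\begin{equation}\label{main3}
|\nabla u(x)|\ge(\tfrac14-\eps)\,\mu\,r(x)\,|u(x)|
\qquad\text{whenever }\mu r(x)^2\le\delta.
\end{equation}
This is false if $\frac14$ is replaced by a larger number.
\end{theorem}

\begin{corollary}\label{cor}
(a) If $x\in D$ and $u(x)>0$ then
$u(x)\le e^{-\mu d(x)^2/16}\max_{\pl D}u$.

(b) With $C$ as in \eqref{main2}, the level lines and gradient lines of
$u$ have curvature at most $C/d$, and
$2^{-C}\le|\nabla u(y)|/|\nabla u(x)|\le2^C$ for $|y-x|\le d(x)/2$.

(c) If $x\in\pl D$, $u(x)>0$ and $\nabla u(x)=0$, then
$\nabla^2u(x)(n,n)\le-\mu u(x)/2$.
\end{corollary}

Part (c) says that at a hot spot the second derivative of $u$ across
the boundary is at least as negative as the one in the tangent
direction.

Since the constants do not depend on $D$, the estimates pass to limits.
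For example, Neumann eigenvalues and eigenspaces are continuous under
Hausdorff convergence of convex domains (see \cite[Section 2.3]{He}).
Hence \eqref{main1}--\eqref{main3} hold in every bounded convex planar
domain whose second eigenvalue is simple, with no smoothness
assumption. This includes the domains of \cite{AB08}.

\section{Jacobian analysis}\label{secjac}

We begin with the auxiliary solutions. The function $u$ changes sign on
$\pl D$. Otherwise $u^+$ or $u^-$ would be a nonzero element of
$H^1_0(D)$ with Rayleigh quotient $\mu$, contrary to \eqref{eig}. Fix
two distinct zeros $z,z'\in\pl D$ of $u$. Let $\calV$ be the space of
functions
$$
f(x)=\alpha\log|x-z|+\alpha'\log|x-z'|+g(x),\qquad
\alpha,\alpha'\in\R,\quad g\in W^{2,4}(D)\subset C^1(\ol D),
$$
such that $\Delta f+\mu f=0$ in $D$ and $\pl_nf=0$ on
$\pl D\setminus\{z,z'\}$. We call $z$ a {\it pole} of $f$ if
$\alpha\ne0$, and similarly for $z'$. By elliptic regularity, $f$ is
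smooth on $\ol D$ away from its poles. Let $\calV_z$ be the subspace on
which $\alpha'=0$.

The normal derivative of $\log|x-z|$ extends to a smooth function on
$\pl D$. So, for given $\alpha$ and $\alpha'$, the function $g$ has to
solve a Neumann problem with smooth boundary data and right hand side
in $L^4$. By the Fredholm alternative and Green's formula, it exists if
and only if $\alpha\varphi(z)+\alpha'\varphi(z')=0$ for all
$\varphi\in E$. The map $\varphi\mapsto(\varphi(z),\varphi(z'))$ on $E$
has $u$ in its kernel, so its rank $\varrho$ is less than $\dim E$.
Therefore $\dim\calV=\dim E+2-\varrho\ge3$. In the same way,
$\dim\calV_z\ge2$. We fix
$$
\xi\in\calV_z,\quad v\in\calV\qquad\text{with $u,\xi,v$ linearly independent.}
$$

\begin{lemma}\label{lemzero}
(a) A nonzero $f\in\calV$ has no double zero in $D$.

(b) A nonzero $f\in\calV_z$ has at most two nodal domains. It has no
double zero at any point of $\pl D$ that is not its pole.
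\end{lemma}

\begin{proof}
Near a pole, $f$ has constant sign, so exactly one nodal domain reaches
that pole. Call the remaining nodal domains {\it free}. If $G$ is free
then $f1_G\in H^1(D)$, and testing the equation with this function
gives $\int_G|\nabla f|^2=\mu\int_Gf^2$.

Suppose that $f$ has at least three nodal domains and that two of them,
$G$ and $G'$, are free. A nonzero combination of $f1_G$ and $f1_{G'}$
has mean zero and Rayleigh quotient $\mu$, so it belongs to $E$. It
vanishes on a third nodal domain, which contradicts analyticity. Hence
$f$ has at most three nodal domains, and at most two if $f\in\calV_z$.

Let $x$ be a double zero. We claim that different sectors at $x$ lie in
different nodal domains. If two lay in the same one, we could join them
by a Jordan curve through $x$, contained in $D\cup\{x\}$, on which
$f\ne0$ except at $x$. Since $D$ is simply connected, the curve would
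enclose a nodal domain $G$ of the opposite sign whose closure meets
$\pl D$ at most at $x$. Then $f1_G\in H^1_0(D)$ and $\lambda_1\le\mu$,
contrary to \eqref{eig}. This proves the claim. An interior double zero
therefore produces at least four nodal domains, and a boundary double
zero produces at least three.
\end{proof}

\noindent{\it The stream function.}
The field $u\nabla\xi-\xi\nabla u$ is divergence free and $D$ is simply
connected. So we may define $\eta$, up to a constant, and then $J$ and
$h$, by
\begin{equation}\label{defeta}
\eta_1=\xi u_2-u\xi_2,\qquad \eta_2=u\xi_1-\xi u_1,\qquad
J=u_1\xi_2-u_2\xi_1,\qquad h=|\nabla\eta|.
\end{equation}
These definitions are invariant under rotations of the coordinates, and
\begin{equation}\label{lapeta}
\Delta\eta=-2J.
\end{equation}
Let $\Sigma=\{z\}$ if $\xi$ has a pole, and $\Sigma=\emptyset$
otherwise.

\begin{lemma}\label{lemeta}
The sign of $\xi$ and the additive constant in $\eta$ can be chosen so
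that the following statements hold.

(a) The function $\eta$ is continuous on $\ol D$, positive in $D$ and
zero on $\pl D$. On $\pl D\setminus\Sigma$ we have $\pl_n\eta>0$ and
$J=0$.

(b) The function $\eta$ has exactly one critical point $x_0\in D$, and
$\nabla^2\eta(x_0)=-J(x_0)I\ne0$.

(c) If $\Sigma=\{z\}$, there is $C_1=C_1(D,u,\xi)$ such that for small
$\rho=|x-z|$,
$$
h\le C_1\log(1/\rho),\qquad d\le\eta\le C_1d\log(1/\rho),\qquad
J\ge\frac{d}{C_1\rho^2}.
$$
\end{lemma}

\begin{proof}
On $\pl D\setminus\Sigma$ both $\nabla u$ and $\nabla\xi$ are tangent
to the boundary. So $J=0$ there and $\eta$ is constant there. We take
this constant to be zero.

Suppose that $\nabla\eta(x)=0$ at some $x\in\ol D\setminus\Sigma$. Then
$\xi(x)u-u(x)\xi$ has a double zero at $x$, so $u(x)=\xi(x)=0$ by Lemma
\ref{lemzero}. The same lemma shows that $\nabla u(x)$ and
$\nabla\xi(x)$ are linearly independent. Thus $J(x)\ne0$, and in
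particular $x\in D$. Differentiating \eqref{defeta} gives
$\nabla^2\eta(x)=-J(x)I$. It follows that $\pl_n\eta$ does not vanish
on the connected set $\pl D\setminus\Sigma$. We choose the sign of
$\xi$ to make it positive.

Assume now that $\Sigma=\{z\}$. Choose coordinates with $z=0$ and
$n(z)=(0,1)$. By Lemma \ref{lemzero}(b), $u=cx_1+O(\rho^2)$ with
$c\ne0$. Since $\xi=\alpha\log\rho+g$ with $g\in C^1(\ol D)$,
\begin{equation}\label{pole}
\eta_1=O(1),\qquad \eta_2=\alpha c\log(1/\rho)+O(1).
\end{equation}
Our choice of sign gives $\alpha c>0$. Formula \eqref{pole} yields the
bound on $h$. Integrating it along vertical segments yields the bounds
on $\eta$ and the continuity of $\eta$ at $z$.

To estimate $J$, note that by the Schauder estimates, as $\eps\to0$,
$$
\xi(\eps x)-\alpha\log\eps-g(0)\longrightarrow\alpha\log|x|
$$
in $C^2$, up to the boundary, on the part of $\eps^{-1}D$ where
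$1/2\le|x|\le2$. Hence $\eps J(\eps x)\to\alpha c\,x_2/|x|^2$ in $C^1$
on that set. The limit is positive for $x_2>0$, and its
$x_2$-derivative is positive near $x_2=0$. Since $J$ vanishes on
$\pl D\setminus\Sigma$, the bound on $J$ follows.

In both cases $\nabla\eta\cdot\nabla d>0$ near $\pl D$; close to a pole
this follows from \eqref{pole}. So $\eta>0$ near $\pl D$, and the
indices of the zeros of $\nabla\eta$ in $D$ add up to $1$. Each zero
has index $1$, so there is exactly one. It is the maximum point of
$\eta$. If $\eta$ were nonpositive somewhere in $D$, it would also have
an interior minimum. Hence $\eta>0$ in $D$.
\end{proof}

\noindent{\it The identity.}
By \eqref{lapeta}, the symmetric matrix $T=\nabla^2\eta+JI$ has trace
zero. On $D\setminus\{x_0\}$ let
$$
\kap=-\frac{T\nabla\eta}{h^2},\qquad
\calL=\Delta+4\kap\cdot\nabla+(4|\kap|^2+\mu).
$$
The field $\kap$ is bounded near $x_0$, because $T(x_0)=0$ and $x_0$ is
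a nondegenerate critical point. So $\kap$ is bounded outside every
neighborhood of $\Sigma$. For a smooth function $f$ put
$$
\calW f=\det\begin{pmatrix}u&\xi&f\\u_1&\xi_1&f_1\\u_2&\xi_2&f_2\end{pmatrix}
=Jf+\nabla\eta\cdot\nabla f.
$$
Clearly $\calW u=\calW\xi=0$. The first of these relations reads
\begin{equation}\label{dir}
\nabla\eta\cdot\nabla u=-Ju.
\end{equation}

\begin{lemma}\label{lemid}
On $D\setminus\{x_0\}$ we have
\begin{equation}\label{idJ}
\calL J=\mu\,(2\kap\cdot\nabla\eta-J),
\end{equation}
and $\calL(\calW f)=0$ for every solution $f$ of $\Delta f+\mu f=0$.
Consequently,
\begin{equation}\label{idA}
\calL\Bigl(J-\frac\mu2\eta\Bigr)=-\frac\mu2\,(4|\kap|^2+\mu)\,\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta f=-\mu f$, and write $:$ for the inner product of matrices.
Using \eqref{lapeta} we find
\begin{align*}
\nabla\calW f&=f\nabla J+T\nabla f+\nabla^2f\,\nabla\eta,\\
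\Delta\calW f&=f\Delta J+\mu Jf+2\,T:\nabla^2f-\mu\nabla\eta\cdot\nabla f.
\end{align*}
A symmetric $2\times2$ matrix of trace zero has a scalar square, so
$T^2=|\kap|^2h^2I$. Computing in a basis whose first vector is
$\nabla\eta/h$, one sees that the symmetric part of
$\kap\otimes\nabla\eta$ is $-\frac12T+\frac12(\kap\cdot\nabla\eta)I$.
These two facts give
$$
\kap\cdot T\nabla f=-|\kap|^2\,\nabla\eta\cdot\nabla f,\qquad
4\,\kap\cdot\nabla^2f\,\nabla\eta
=-2\,T:\nabla^2f-2\mu(\kap\cdot\nabla\eta)f.
$$
When we form $\calL(\calW f)$, all terms that contain derivatives of
$f$ cancel, and we are left with
$$
\calL(\calW f)=f\,\bigl[\calL J-\mu(2\kap\cdot\nabla\eta-J)\bigr].
$$
The left hand side is zero for $f=u$ and for $f=\xi$. These functions
have no common zero where $h\ne0$, so the bracket vanishes. This proves
the first two assertions. Formula \eqref{idA} follows from \eqref{idJ}
and
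$\calL\eta=-2J+4\kap\cdot\nabla\eta+(4|\kap|^2+\mu)\eta$.
\end{proof}

The main result of this section is the following inequality.

\begin{theorem}\label{thjac}
We have $J>\mu\eta/2>0$ in $D$.
\end{theorem}

\begin{proof}
Let $A=J-\mu\eta/2$ and $W=\calW v$. By Lemma \ref{lemzero}(a), $W$
does not vanish in $D$. Changing the sign of $v$ if necessary, we have
$W>0$. By Lemma \ref{lemid}, $\calL W=0$ and $\calL A<0$ on
$D\setminus\{x_0\}$.

By Lemma \ref{lemeta}(c), the set $U=\{x\in D:A(x)<0\}$ stays away from
$\Sigma$. Since $A$ is smooth on $\ol D\setminus\Sigma$ and vanishes on
$\pl D\setminus\Sigma$, we have $-A\le C_2d$ on $U$ for some $C_2$.

Suppose that $Z$ is smooth in $D$, $Z\ge0$, $Z\not\equiv0$, and
$\calL Z\le0$ off $x_0$. Then $\Delta Z+4\kap\cdot\nabla Z\le0$ almost
everywhere. The strong maximum principle \cite[Theorem 9.6]{GT} gives
$Z>0$ in $D$. Hopf's barrier, used in small balls tangent to $\pl D$
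away from $\Sigma$, then gives
\begin{equation}\label{hopf}
Z\ge c_Z\,d\quad\text{on }U,\qquad c_Z>0.
\end{equation}
Only the values of $Z$ inside $D$ enter this argument, so $Z$ may be
unbounded.

Applying \eqref{hopf} to $W$, we see that there is a smallest $t\ge0$
with $A+tW\ge0$ in $D$. Suppose that $t>0$. The function $Z=A+tW$
satisfies $\calL Z<0$, so \eqref{hopf} gives $Z\ge-\eps A$ on $U$ for
some $\eps>0$. Then $(1+\eps)A+tW\ge0$ throughout $D$, which
contradicts the minimality of $t$. Hence $A\ge0$, and the strong
maximum principle gives $A>0$.
\end{proof}

\section{Gradient of the second eigenfunction}\label{secgrad}

Theorem \ref{thjac} shows that $\nabla u\ne0$ in $D$. Together with
\eqref{dir} it gives
\begin{equation}\label{low}
\frac{|\nabla u|}{|u|}\ge\frac Jh\ge\frac\mu2\,\frac\eta h
\qquad\text{wherever }u\ne0.
\end{equation}
Note that $h\ne0$ at such points, since $u(x_0)=0$. It remains to
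compare these ratios with $r$. We do this with a conformal metric whose
curvature is at most $-1$ at the points that matter, as in \cite{Ah}.

\begin{lemma}\label{lemahl}
Suppose that $\mu=1$, and let
$$
P=J-\tfrac38\eta,\qquad \sigma=\frac h{\sqrt{24\,\eta P}}.
$$
Then $\sigma\le2/r$ in $D$.
\end{lemma}

\begin{proof}
By Theorem \ref{thjac}, $P>\eta/8$. On $D\setminus\{x_0\}$ put
$$
e=\frac{\nabla\eta}h,\quad p=\frac P\eta,\quad q=\frac h\eta,\quad
k=\kap\cdot e,\quad N=\nabla\log P+2\kap,\quad m=N\cdot e.
$$
Thus $p>1/8$, $J/\eta=p+\frac38$ and $q^2=24p\sigma^2$. We compute the
Laplacians of $\log\eta$, $\log P$ and $\log h$. From \eqref{lapeta},
\begin{equation}\label{l1}
-\Delta\log\eta=q^2+2p+\tfrac34.
\end{equation}
From \eqref{lapeta} and \eqref{idJ},
$$
\Delta P+4\kap\cdot\nabla P=\tfrac12\kap\cdot\nabla\eta-(4|\kap|^2+\tfrac54)J,
$$
and therefore
\begin{equation}\label{l2}
-\Delta\log P=|N|^2+\frac1p\Bigl(\tfrac32|\kap|^2-\tfrac12kq+\tfrac54(p+\tfrac38)\Bigr).
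\end{equation}
In the plane, every smooth function with nonvanishing gradient
satisfies
$\Delta\log|\nabla\eta|=\dv(\Delta\eta\,\nabla\eta/|\nabla\eta|^2)$.
Since $\nabla\log h=-\kap-J\nabla\eta/h^2$, this gives
\begin{equation}\label{l3}
\Delta\log h=-\frac2h\,(\nabla J+2J\kap)\cdot e
=-\frac{2pm}q-\frac34-\frac{3k}{2q}.
\end{equation}
We combine \eqref{l1}--\eqref{l3} and use $|N|\ge|m|$ and
$|\kap|\ge|k|$ to obtain
$$
\Delta\log\sigma\ge\Bigl(\frac{m^2}2-\frac{2pm}q\Bigr)
+\Bigl(\frac{3k^2}{4p}-k\Bigl(\frac q{4p}+\frac3{2q}\Bigr)\Bigr)
+\frac{q^2}2+p+\frac14.
$$
The first bracket is at least $-2p^2/q^2$. The second is at least
$-\frac{q^2}{48p}-\frac14-\frac{3p}{4q^2}$. Hence
$$
\Delta\log\sigma\ge\Bigl(12p-\frac12\Bigr)\sigma^2+p-\frac{2p+3/4}{24\sigma^2}.
$$
Since $p>1/8$, we conclude that
\begin{equation}\label{curv}
\Delta\log\sigma\ge\sigma^2\qquad\text{wherever }\sigma\ge1.
\end{equation}

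Consider the continuous function $\sigma r/2$ on $D$. At
$\pl D\setminus\Sigma$ we have $hr/\eta\to2$, by Lemma \ref{lemeta}(a),
so the upper limit of $\sigma r/2$ is at most $1/\sqrt3$. At a pole,
Lemma \ref{lemeta}(c) gives $\sigma r=O(\rho\log(1/\rho))\to0$. So if
$\sigma r/2$ exceeds $1$ somewhere, it has an interior maximum greater
than $1$. The maximum point is not $x_0$, where $\sigma=0$. At that
point $\sigma>2/r>1$ by \eqref{eig}, and by \eqref{conf},
$$
\Delta\log\sigma\le-\Delta\log r=4/r^2<\sigma^2.
$$
This contradicts \eqref{curv}.
\end{proof}

The next lemma controls a solution in a ball by its value and gradient
at the center. From now on, $C$ denotes absolute constants.

\begin{lemma}\label{lemdoub}
For all $f\in\calV_z$ and $x\in D$,
$$
\sup_{B(x,d(x)/4)}|f|\le C\bigl(|f(x)|+d(x)|\nabla f(x)|\bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $f\ne0$, $x=0$ and $d(x)=1$. Then $\mu<4$ by
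\eqref{eig}. By Lemma \ref{lemzero}(b), the zeros of $f$ on $\pl D$ are
simple and $f$ has at most two nodal domains. Four sign changes on
$\pl D$ would force at least three nodal domains. So $f$ has either no
zeros or exactly two zeros on $\pl D$.

If $f$ has a pole, remove from $D$ a small neighborhood of it in which
$f$ has constant sign, leaving a smooth simply connected domain
$D'\supset B(0,3/4)$. Otherwise let $D'=D$. Since $\mu<\lambda_1$, the
Dirichlet problem for $\Delta+\mu$ in $D'$ is uniquely solvable, and
positive data give positive solutions. If $f$ has no zero on $\pl D'$,
it has constant sign in $D'$ and the lemma follows from Harnack's
inequality.

In the other case, choose a smooth function $\gamma$ on $\pl D'$ with
exactly two critical points, with the same two zeros as $f$, both
simple, and with the same sign as $f$. Let $\psi>0$ solve
$\Delta\psi+\mu\psi=0$ in $D'$ with boundary values $f/\gamma$.
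Multiplying $\gamma$ by a positive constant, we arrange that
$\psi(0)=1$. By Harnack's inequality and interior estimates, $\psi$ and
$1/\psi$ are bounded in $C^3(B(0,1/2))$ by an absolute constant.

The function $w=f/\psi$ satisfies $\dv(\psi^2\nabla w)=0$ and equals
$\gamma$ on $\pl D'$. Let $\min\gamma<c<\max\gamma$. By the maximum
principle, each component of $\{w>c\}$ reaches the arc $\{\gamma>c\}$,
so $\{w>c\}$ is connected. The same is true of $\{w<c\}$. This excludes
a critical point on $\{w=c\}$, because there would be at least four
alternating sectors around it. The level set contains no closed curve
either. So it is a single arc joining the two points where $\gamma=c$.
Define $w^*$ by $\nabla w^*=\psi^2(-w_2,w_1)$ and $w^*(0)=0$. It is
strictly monotone along each of these arcs. Hence
$$
F=w-w(0)+iw^*
$$
is injective in $D'$. On $B(0,1/2)$ it is $K$-quasiconformal with an
absolute $K$. Therefore it is quasisymmetric on $B(0,1/4)$ with an
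absolute distortion function \cite[Theorem 3.6.2]{AIM}.

We claim that $\sup_{B(0,1/4)}|F|\le C|\nabla w(0)|$. Otherwise there
is a sequence of such maps, with varying domains, which after
normalization satisfy $\sup_{B(0,1/4)}|F|=1$ and $\nabla w(0)\to0$. By
quasisymmetry a subsequence converges uniformly on $B(0,1/4)$ to an
injective map. By elliptic estimates we may assume that the maps and
the functions $\psi$ converge in $C^2$ near $0$. The limit map solves a
system of the same form and has zero differential at $0$. By the
Hartman--Wintner theorem it has local degree at least $2$ there, which
contradicts injectivity. This proves the claim.

Finally, $f=\psi w$, $w(0)=f(0)$ and
$|\nabla w(0)|\le|\nabla f(0)|+C|f(0)|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
(i) We have already seen that $\nabla u\ne0$. The inequality is
invariant under dilations, so let $\mu=1$. We have
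$J=P+\frac38\eta\ge2\sqrt{3\eta P/8}$. By \eqref{low} and Lemma
\ref{lemahl}, wherever $u\ne0$,
$$
\frac{|\nabla u|}{|u|}\ge\frac Jh
\ge\frac{2\sqrt{3\eta P/8}}{(2/r)\sqrt{24\,\eta P}}=\frac r8.
$$

(ii) Let $x=0$ and $d(x)=1$, so that $\mu<4$. By Lemma \ref{lemdoub}
and interior estimates,
\begin{equation}\label{c4}
\|f\|_{C^4(B(0,1/8))}\le C\bigl(|f(0)|+|\nabla f(0)|\bigr),\qquad f\in\calV_z.
\end{equation}
If $|u(0)|\le|\nabla u(0)|$, this proves \eqref{main2}. Otherwise we
may assume that $u(0)=1$ and $|\nabla u(0)|\le1$. Adding a multiple of
$u$ to $\xi$ does not change $\eta$ or $J$. Multiplying $\xi$ by a
positive constant multiplies both by that constant and does not change
$\kap$. So we may also assume that $\xi(0)=0$ and $|\nabla\xi(0)|=1$.

Now $h(0)=1$. By \eqref{c4}, there is a ball about $0$ of absolute
radius on which $h\ge1/2$ and $|\kap|+|\nabla\eta|\le C$. By
\eqref{idJ}, the positive function $J$ satisfies there
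$$
\Delta J+4\kap\cdot\nabla J+(4|\kap|^2+2\mu)J=2\mu\,\kap\cdot\nabla\eta,
$$
and the right hand side is at most $C\mu$ in absolute value. Harnack's
inequality and the interior gradient estimate for inhomogeneous
equations \cite{GT} give
$$
|\nabla J(0)|\le C(J(0)+\mu).
$$
We have $J(0)\le|\nabla u(0)|$. Part (i) and $r(0)\ge1$ give
$\mu\le8|\nabla u(0)|$. Thus $|\nabla J(0)|\le C|\nabla u(0)|$. On the
other hand,
$$
\nabla J=\nabla^2u\,(\xi_2,-\xi_1)+\nabla^2\xi\,(-u_2,u_1),
$$
and $|\nabla^2\xi(0)|\le C$. So $|\nabla^2u(0)\,\tau|\le C|\nabla u(0)|$
for the unit vector $\tau=(\xi_2(0),-\xi_1(0))$. The trace of
$\nabla^2u(0)$ is $-\mu$, which obeys the same bound. This controls all
entries of the symmetric matrix $\nabla^2u(0)$.

(iii) Suppose that \eqref{main3} fails for some $\eps>0$ and every
$\delta$. Then there is a sequence of domains, eigenfunctions and
points $x$ with
\begin{equation}\label{bad}
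\mu r(x)^2\to0,\qquad |\nabla u(x)|<(\tfrac14-\eps)\,\mu r(x)|u(x)|.
\end{equation}
We omit the index of the sequence. Let $\Phi:\D\to D$ be conformal with
$\Phi(0)=x$, and put
$$
\tilde u=\frac{u\circ\Phi}{u(x)},\qquad
\tilde\eta=\frac{\eta\circ\Phi}{\eta(x)}.
$$
By (ii) and \eqref{conf}, $\log(r|\nabla u|)$ is Lipschitz in the
hyperbolic metric of $D$, with an absolute constant. By \eqref{bad},
$|\nabla\tilde u(0)|\to0$. Hence $\nabla\tilde u\to0$ and
$\tilde u\to1$ locally uniformly in $\D$.

By \eqref{lapeta} and \eqref{dir},
$\Delta\eta=2\nabla\eta\cdot\nabla u/u$ where $u\ne0$. This equation is
conformally invariant, so on each compact subset of $\D$ we eventually
have
$$
\Delta\tilde\eta=2\,\nabla\tilde\eta\cdot\nabla\tilde u/\tilde u.
$$
The drift tends to zero, $\tilde\eta>0$ and $\tilde\eta(0)=1$. By
Harnack's inequality and interior estimates, a subsequence of the
functions $\tilde\eta$ converges locally in $C^1$ to a positive
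harmonic function on $\D$ with value $1$ at $0$. The gradient of such a
function at $0$ has length at most $2$. So
$r(x)h(x)/\eta(x)\le2+o(1)$ along the subsequence, and \eqref{low}
gives
$$
|\nabla u(x)|\ge(\tfrac14-o(1))\,\mu r(x)|u(x)|.
$$
This contradicts \eqref{bad}. The optimality of $1/4$ is proved in
Example \ref{exsharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Follow the field $\nabla u/|\nabla u|$ from $x$. At time $s<d(x)$
we are in $D$ and $r\ge d(x)-s$. By \eqref{main1}, $\log u$ increases
at rate at least $\mu(d(x)-s)/8$, so its total increase is at least
$\mu d(x)^2/16$. The maximum of $u$ is attained on $\pl D$, because
there is no interior critical point.

(b) Both curvatures are bounded by $|\nabla^2u|/|\nabla u|$. The same
quantity bounds the gradient of $\log|\nabla u|$, which we integrate
from $x$ to $y$.

(c) Here $x\ne z$, since $u(z)=0$. By \eqref{dir} and Theorem
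\ref{thjac}, $\nabla\eta\cdot\nabla u\le-\mu\eta u/2$ at $x+sn$ for
small $s>0$. Divide by $s\,\pl_n\eta(x)$ and let $s\to0$.
\end{proof}

\section{Examples}\label{secex}

\begin{example}\label{exdisc}
In the unit disc the eigenvalue is double. Let $(\rho,\varphi)$ be
polar coordinates, and let $f(\rho)$ be the Bessel function of order
one evaluated at $\sqrt\mu\,\rho$. We can take $u=f(\rho)\cos\varphi$
and $\xi=f(\rho)\sin\varphi$. Then
$$
J=\frac{f(\rho)f'(\rho)}\rho,\qquad \eta=\int_\rho^1\frac{f(s)^2}s\,ds,
$$
and $x_0$ is the center. At the hot spot, Bessel's equation gives
$f''(1)=-(\mu-1)f(1)$. So Corollary \ref{cor}(c) reads $\mu\ge2$, while
in fact $\mu\approx3.39$. Along the radius leading to the hot spot,
$|\nabla u|$ vanishes to first order in $d$. Hence the factor $r$ in
\eqref{main1} cannot be replaced by one that tends to zero more slowly.
\end{example}

\begin{example}\label{exsharp}
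We show that the constant $1/4$ in Theorem \ref{thmain}(iii) is
optimal. Fix $\theta\in(0,\pi)$ and consider the convex pentagon
$$
K=\{(x_1,x_2):\ |x_2|<1,\ |x_2|\cot(\theta/2)<x_1<L\}.
$$
It has the angle $\theta$ at the origin. For large $L$ its second
Neumann eigenvalue $\mu$ is simple \cite[Proposition 2.4]{BB}, and a
test function gives $\mu L^2\le\pi^2+o(1)$. Normalize the eigenfunction
by $\sup|u|=1$. The standard bound $|\nabla u|\le\sqrt\mu$ for convex
domains shows that, as $L\to\infty$, the functions $u(Ls,x_2)$ converge
uniformly along subsequences to a function of $s\in[0,1]$. The limit is
a nonconstant Neumann eigenfunction of the interval with eigenvalue at
most $\pi^2$, so it is $\pm\cos\pi s$. Fix $L$ so large that
$u(0)\ne0$. By simplicity, $u$ is even or odd in $x_2$, and therefore
it is even.

Separate variables in a small sector at the origin. The terms of the
expansion have orders $j\pi/\theta$, $j\ge0$, and those with odd $j$
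are absent because $u$ is even. The radial term is
$u(0)(1-\mu|x|^2/4+O(|x|^4))$. The next term has order
$2\pi/\theta>2$. So at $x=(s,0)$, as $s\to0$,
$$
|\nabla u(x)|=(\tfrac12+o(1))\,\mu s\,|u(x)|.
$$
The conformal radius at $x$ is asymptotic to that of the infinite
sector, which is $2\theta s/\pi$. Consequently,
$$
\frac{|\nabla u(x)|}{\mu\,r(x)|u(x)|}\to\frac\pi{4\theta},
\qquad \mu r(x)^2\to0.
$$
For fixed $s$, exhaust $K$ by smooth convex domains. The eigenvalues
and the conformal radii at $x$ converge. Since $\mu$ is simple, the
normalized eigenfunctions converge, up to sign, in $C^1$ near $x$.
Taking $\theta$ close to $\pi$ and then $s$ small, we obtain smooth
convex domains and points at which $\mu r^2$ is arbitrarily small and
the ratio above is arbitrarily close to $1/4$.
\end{example}

\begin{example}\label{exopen}
The assumptions on topology and dimension cannot be dropped. The
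eigenfunctions constructed in \cite{BW,Bu,AB26,dD} have interior
extrema, at which $u\ne0$ and $\nabla u=0$. So both \eqref{main1}, with
$d$ in place of $r$, and \eqref{main2} fail for them, whatever the
constants.

We close with a question that we have not settled. By Theorem
\ref{thmain}, the best constant in \eqref{main1} lies between $1/8$ and
$1/4$. Is it $1/4$? In view of \eqref{low}, it would be enough to prove
that $|\nabla\eta|/\eta\le2/r$ in $D$. This is the bound satisfied by
every positive harmonic function.
\end{example}

\end{document}
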